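# Exact van der Waals lineshape of atomic dipolar relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The field dependence of ultracold dipolar relaxation is largely set by the van der Waals interaction $-C_6/R^6$. The radial integral behind this universality has so far been evaluated numerically, and the amplitude of its second-order spin-orbit correction has been left undetermined. We evaluate the integral exactly, as a convergent series that covers every exothermic transition, collision energy, partial wave and pair of scattering lengths. We derive a closed-form $B^{-1/2}$ law for the high-field tail, and a condition on the two scattering lengths that guarantees a field of vanishing first-order loss. We also show that $C_6$ and the scattering lengths do not fix the lineshape completely. One further length per transition is necessary, and it absorbs the leading short-range correction. For alkali-metal atoms, a frame transformation gives its spin-orbit part in terms of the triplet potential and shows when the one- and two-spin-flip lineshapes are self-similar.

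---

The magnetic dipole-dipole interaction (MDDI) converts the Zeeman energy of colliding atoms into relative motion. This limits the lifetime of spin-excited quantum gases [1–6]. The loss can be strongly suppressed at particular magnetic fields $B$, and its lineshape can be used to measure scattering lengths [2,5]. Both uses require knowing how the lineshape depends on the interatomic potential.

The Born approximation gives a rate $\propto\sqrt B$ for bosons [1,3]. Including the phase shift of the incoming wave adds the next term [2]. Deng *et al.* [4] measured $^{87}$Rb losses far beyond the range of these formulas. They explained the lineshape with quantum defect theory (QDT), distorting both waves by the van der Waals (vdW) potential, and concluded that it depends essentially on $C_6$ and two scattering lengths. Their MDDI integral is computed numerically. They obtained the contribution of the second-order spin-orbit interaction (SOI) [7] up to an unknown amplitude, so the observed scaling between one- and two-flip rates was only partly explained. Later studies of Dy and Er use numerical single-channel integrals [5] or square-well models [6].

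In this work we solve the distorted-wave problem analytically. The main result, Eq. (11), applies at all fields, to thermal as well as condensed gases, and to fermions as well as bosons. We then find the high-field law, a criterion for zeros, and the missing short-range amplitude. As in Ref. [4], we work to first order in the spin-spin interaction. Derivations are given in the Supplemental Material (SM) below.

*Perturbative model* — We measure lengths in $R_6=(2\mu C_6/\hbar^2)^{1/4}=2R_{\rm vdW}$ and energies in $\hbar^2/(2\mu R_6^2)$, where $\mu$ is the reduced mass. A vdW wave of energy $k^2$ and angular momentum $l$ obeys

$$L\phi\equiv\phi''+\left[k^2+R^{-6}-\frac{l(l+1)}{R^2}\right]\phi=0.\tag{1}$$

With $x=1/(2R^2)$, we fix its short-range phase $\theta$ and define $\mathcal N$ and $\delta$ by

$$\phi\underset{R\to0}{\simeq}R^{3/2}\cos(x-\theta),\qquad \mathcal N\phi\underset{R\to\infty}{\simeq}\sin(kR-l\pi/2+\delta).\tag{2}$$

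The elastic quantities $\mathcal N$ and $\delta$ are known analytically from Gao's solution [8]. The phase is related to the $s$-wave scattering length by [9]

$$r\equiv a_{\rm sc}/\bar a-1=\cot(\theta-3\pi/8),\qquad \bar a=\Gamma(3/4)^2/\pi\approx0.478,\tag{3}$$

and we take $0<\theta-3\pi/8<\pi$.

Relaxation from channel $a$ to channel $b$ releases an energy $\kappa^2=k_b^2-k_a^2$, which is proportional to $B$ for a linear Zeeman shift. The universal part of its amplitude is

$$I=\int_0^\infty\phi_b\,R^{-3}\phi_a\,dR.\tag{4}$$

For two bosons in the same spin state at threshold, $l_a=0$, $l_b=2$ and $k\equiv k_b=\kappa$. The golden rule then gives the rate $\beta=\sigma v$ for $N_f$ spin flips as

$$\beta=\beta_0\,|\langle b|T_{N_f}|a\rangle|^2\,\frac{\mathcal M^2}{k},\qquad \mathcal M=\alpha\,\mathcal N_b\,(I+c).\tag{5}$$

Here $T=(\mathbf f_1\otimes\mathbf f_2)^{(2)}$ is built from the atomic spins, and $\beta_0=(48\pi/5)(\hbar R_6/\mu)(2\mu C_3/\hbar^2R_6)^2$ with $C_3=\mu_0(g_f\mu_B)^2/4\pi$. The factor $\alpha=\sqrt{\bar a}/\sin(3\pi/8-\theta_a)$ makes $\alpha\phi_a\to R-a^a_{\rm sc}$. The short-range term $c$ is defined in Eq. (16). Setting $c=0$ gives the MDDI model of Ref. [4].

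*Exact lineshape* — We solve $L_bw=R^{-3}\phi_a$, in the manner of Dalgarno and Lewis [10], so that $I$ reduces to boundary terms. We expand $w$ in the Bessel basis that Gao used for the homogeneous equation [8],

$$e_\rho=\frac{\sqrt\pi}{2}R^{1/2}J_\rho(x)\underset{R\to0}{\simeq}R^{3/2}\cos(x-\vartheta_\rho),\qquad\vartheta_\rho=\frac{\pi(2\rho+1)}4.\tag{6}$$

For each channel set $\lambda=(2l+1)/4$, $\Delta=k^2/16$, $d_\rho=\rho(\rho^2-\lambda^2)$ and

$$\gamma_\rho=[\Gamma(\rho+1)\Gamma(\rho+1-\lambda)\Gamma(\rho+1+\lambda)]^{-1}.$$

Define $H_\rho$ and $D(\rho)$ by

$$\begin{gathered}H_{\rho-1}=d_\rho H_\rho-\Delta^2H_{\rho+1},\qquad \lim_{m\to+\infty}H_{\rho+m}/\gamma_{\rho+m}=1,\\ D(\rho)=H_\rho H_{-\rho-1}+\Delta^2H_{\rho+1}H_{-\rho}.\end{gathered}\tag{7}$$

The ratios $H_{\rho+1}/H_\rho$ are Gao's continued fractions. His two entrance-channel solutions are $u_{\pm\nu}$, where

$$u_\nu=\sum_{j\in\mathbb Z}b_je_{\nu+j},\qquad b_j=(\nu+j)(-\Delta_a)^jH^a_{\nu+j},\tag{8}$$

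and $\nu$ is a noninteger, possibly complex, root of $D^a(\nu)=0$. At $k_a=0$ one takes instead $b_j=\delta_{j0}$ and $\nu=\pm\lambda_a$.

The wave $\phi_a$ is the combination of $u_{\pm\nu}$ that satisfies Eq. (2). For a condensate,

$$\phi_a=\sqrt2\,[\sin(\theta_a-\pi/8)\,e_{1/4}+\sin(3\pi/8-\theta_a)\,e_{-1/4}].$$

It is therefore enough to evaluate Eq. (4) with $u_\nu$ in place of $\phi_a$.

In the following, $\Delta$, $H$ and $D\equiv D(\rho_0)$ refer to the exit channel. Let $\rho_m=\nu+\frac12+m$, $p_m=(-\Delta)^mH_{\rho_m}$ and $q_m=\Delta^{-m}H_{-\rho_m}$. Define

$$s_m=\rho_m\sum_{n\ge0}(-1)^n\frac{(1/2)_n}{n!}\,\frac{\Gamma(\rho_m-n)}{\Gamma(\rho_m-n+\frac12)}\,b_{m-2n},\tag{9}$$

$$y_m=-\frac1D\sum_{j\in\mathbb Z}p_{\max(m,j)}\,q_{\min(m,j)}\,s_j,\qquad P=\sum_{j\in\mathbb Z}p_js_j.\tag{10}$$

For $0\le k_a<k_b$, with $l_a\le1$ if $k_a=0$, we prove (SM I)

$$\boxed{\begin{aligned}\int_0^\infty\phi_bR^{-3}u_\nu\,dR={}&\frac{\sqrt{2k_b}\,\Delta^{\rho_0}\cos\pi\nu}{4\pi\mathcal N_b}\,\frac PD\,\cos\!\Big(\delta_b-\frac{\pi l_b}2-\pi\nu-\frac\pi4\Big)\\&-\frac12\sum_{m\in\mathbb Z}\rho_my_m\sin(\theta_b-\vartheta_{\rho_m}).\end{aligned}}\tag{11}$$

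All sums converge absolutely, and no expansion in $B$ is made. The formula requires $2\nu\notin\mathbb Z$ and $D\ne0$. These conditions exclude only isolated energies, where the integral follows by continuity. For a condensate, Eq. (9) has at most one term. Threshold $p$-wave collisions of identical fermions correspond to $\nu=\pm3/4$.

*Universal limits and zeros* — For a condensate with $a^b_{\rm sc}\neq\bar a$, expanding Eq. (11) at small $k$ gives (SM II)

$$\mathcal M=\frac k3-\frac{\pi}{16}a^a_{\rm sc}k^2+O(k^3).\tag{12}$$

These are the known results of Refs. [1] and [2], and they check the signs and prefactors of both terms in Eq. (11).

At high field the transition occurs at $R\sim\kappa^{-1/2}$, well inside the vdW radius. Let $\Theta=\theta_b-\theta_a$ and $\Lambda=l_b(l_b+1)-l_a(l_a+1)$. For fixed $k_a$, $l_a$ and $l_b$ we find (SM III)

$$I=\frac{8^{1/4}\Gamma(\frac54)}{2\,\kappa^{1/2}}\cos\!\Big(\Theta+\frac\pi8\Big)+\frac{8^{3/4}\Gamma(\frac34)(9+5\Lambda)}{160\,\kappa^{3/2}}\cos\!\Big(\Theta-\frac\pi8\Big)+O(\kappa^{-2}),\tag{13}$$

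while $\mathcal N_b^2/k_b\to1$. The universal ($c=0$) rate thus falls as $B^{-1/2}$. For a condensate,

$$\lim_{k\to\infty}\mathcal M^2=\frac{\pi(1+\sqrt2)}{32}\,\frac{\Xi^2}{1+r_b^2},\qquad \Xi=1+r_ar_b-(\sqrt2-1)(r_a-r_b).\tag{14}$$

Tuning the scattering lengths to $\Xi=0$ cancels this tail and leaves a rate of order $B^{-3/2}$.

The two limits also decide when the loss must vanish. As $k\to0$, $I$ has the sign of $-r_b$ (SM II). As $k\to\infty$, it has the sign of $\Xi$. Since $I$ is real and continuous, it has a zero at a finite field whenever

$$r_b\,\Xi>0.\tag{15}$$

For equal scattering lengths, this condition is simply $a_{\rm sc}>\bar a$. It holds for $^{87}$Rb, where $r\approx0.27$. The Fano minimum of the universal lineshape in Ref. [4] can therefore be traced to a sign change that the two limits enforce.

*Short-range amplitude* — Suppose that the potentials and the radial spin-spin coupling $t(R)$, including the SOI, differ from $-R^{-6}$ and $R^{-3}$ only for $R<R_0$. Normalize the true waves $\psi_{a,b}$ to equal $\phi_{a,b}$ beyond $R_0$. Then $\int\psi_bt\psi_a\,dR=I+c$ exactly, with

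$$c=\int_0^{R_0}\left(\psi_b\,t\,\psi_a-\phi_bR^{-3}\phi_a\right)dR.\tag{16}$$

This length is independent of $C_6$ and $a_{\rm sc}$. For example, placing a hard wall at different nodes $R_c$ of one zero-energy vdW wave leaves both unchanged, but gives $c\simeq-R_c/2$. The universality of Ref. [4] thus has a correction of first order in $R_0$ even without the SOI. By Eq. (13), its relative size grows as $B^{1/4}$.

Keeping $c$ as a constant removes this error. In SM IV we bound the changes of $\theta$ and $c$ with energy and partial wave. For an ordinary molecular well they are $O(\eta)$ and $O(\eta R_0)$, respectively, with $\eta\sim k^2R_0^4+l(l+1)R_0^2$. One value of $c$ therefore serves for all fields, collision energies and partial waves with $\eta\ll1$.

Alkali-metal atoms also have closed hyperfine channels. For a Zeeman term proportional to $F_z$, the isotropic interaction conserves the total spin $F$. Each transition $F\to F'$ then has an amplitude $\mathcal M_{F'F}$ of the form (5), with phases $\theta_F$ and $\theta_{F'}$ and its own $c_{F'F}$. For $f=1$, the Wigner–Eckart theorem gives, in units of $\beta_0/k$ and at the same $k$,

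$$\begin{aligned}\beta_1^{(-1,-1)}(B)&=\mathcal M_{22}^2,&\beta_2^{(-1,-1)}(B/2)&=\tfrac13(2\mathcal M_{22}^2+\mathcal M_{02}^2),\\ \beta_1^{(0,0)}(B)&=\tfrac19(\mathcal M_{22}-\mathcal M_{20})^2,&\beta_2^{(0,0)}(B/2)&=\tfrac19(2\mathcal M_{22}+\mathcal M_{20})^2.\end{aligned}\tag{17}$$

The subscript of $\beta$ counts spin flips and the superscript gives the initial spin projections. The scaling $\beta_1(B)=\beta_2(B/2)$ of Ref. [4] follows when the three amplitudes coincide.

To find $c_{F'F}$ we use the standard frame-transformation approximation [11], which neglects the hyperfine interaction inside $R_0$. Let $|o_F\rangle$ be the open channel of block $F$ and $|j\rangle$ its closed channels, whose decaying vdW waves have phases $\theta_j$. Let $\sigma_o$ and $\sigma_j$ be their overlaps with the singlet state of the block. The SOI part of $c_{F'F}$ is then (SM IV)

$$c^{\rm SO}_{F'F}=\frac{\langle\chi_{F'}|T^s|\chi_F\rangle}{\langle o_{F'}|T^s|o_F\rangle}\int\psi_T^2\,t_{\rm SO}\,dR,\tag{18}$$

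$$|\chi_F\rangle=\cos(\theta_F-\theta_T)|o_F\rangle+\sin(\theta_F-\theta_T)\sum_j\frac{\sigma_j}{\sigma_o}\cot(\theta_j-\theta_T)|j\rangle.\tag{19}$$

Here $T^s=(\mathbf s_1\otimes\mathbf s_2)^{(2)}$ acts on the electron spins, and $\psi_T$ is the zero-energy triplet wave, of phase $\theta_T$. The SOI-only rate, $\beta_0|\langle b|T|a\rangle|^2(\alpha c^{\rm SO})^2\mathcal N_b^2/k$, has the lineshape found in Ref. [4], now with its amplitude.

If every $a_F$ equals the triplet scattering length $a_T$, all $c_{F'F}$ reduce to one single-channel constant. The scaling then holds for any SOI strength. For $^{87}$Rb, $a_2=100.4\,a_B$ and $a_0=101.8\,a_B$ [4] are close to $a_T=98.98\,a_B$ [12], giving $|\theta_F-\theta_T|\approx0.02$ and $0.03$. This accounts for the approximate scaling, provided the closed-channel factors in Eq. (19) are not too large.

The SOI of Rb has $t_{\rm SO}<0$ [7], so in the single-channel limit $c^{\rm SO}<0$. It adds to $I$ at low field and opposes it at high field, consistent with the suppression above 2.6 G reported in Ref. [4]. Because $I$ decays while $c$ does not, a small negative $c$ produces a second zero at

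$$k^{1/2}\simeq8^{1/4}\,\Gamma(\tfrac54)\cos(\pi/8)/(2|c|).\tag{20}$$

This zero lies in the range $\eta\ll1$ when $|c|\gg R_0$.

In summary, the universal amplitude of dipolar relaxation is given exactly by Eq. (11), and one additional length carries the leading short-range correction. Equations (11)–(15) involve no approximation beyond the first-order vdW model. The multichannel results also assume, as is usual in QDT, that short-range parameters vary slowly, which excludes Feshbach resonances. We have not compared the formulas numerically with data or coupled-channel calculations. For Dy and Er, higher orders in the MDDI remain to be included.

## References

[1] S. Hensler *et al.*, Appl. Phys. B **77**, 765 (2003).
[2] B. Pasquiou *et al.*, Phys. Rev. A **81**, 042716 (2010).
[3] N. Q. Burdick *et al.*, Phys. Rev. Lett. **114**, 023201 (2015).
[4] Y.-G. Deng, Y.-Q. Zou, G.-R. Wang, Q. Liu, S. Yi, M. K. Tey, and L. You, arXiv:2101.11323.
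[5] M. Lecomte *et al.*, Phys. Rev. Lett. **134**, 013402 (2025).
[6] L. Lafforgue *et al.*, arXiv:2512.17556.
[7] F. H. Mies, C. J. Williams, P. S. Julienne, and M. Krauss, J. Res. Natl. Inst. Stand. Technol. **101**, 521 (1996).
[8] B. Gao, Phys. Rev. A **58**, 1728 (1998); **64**, 010701 (2001).
[9] G. F. Gribakin and V. V. Flambaum, Phys. Rev. A **48**, 546 (1993).
[10] A. Dalgarno and J. T. Lewis, Proc. R. Soc. A **233**, 70 (1955).
[11] J. P. Burke, C. H. Greene, and J. L. Bohn, Phys. Rev. Lett. **81**, 3355 (1998); B. Gao *et al.*, Phys. Rev. A **72**, 042719 (2005).
[12] E. G. M. van Kempen *et al.*, Phys. Rev. Lett. **88**, 093201 (2002).
[13] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., Secs. 5.21, 6.2 and 13.74.
[14] B. Gao, Phys. Rev. A **80**, 012702 (2009).
[15] F. W. J. Olver, *Asymptotics and Special Functions*, Chap. 6.

## Supplemental Material

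### I. Proof of Eq. (11)

We write $k=k_b$ and $d_m=d_{\rho_m}$. Constants $C$ may depend on the energies but not on $m$ or $R$.

*Recurrence* — Bessel's equation and $J_\rho/x=(J_{\rho-1}+J_{\rho+1})/2\rho$ give

$$R^2L\sum_m\rho_my_me_{\rho_m}=4\sum_m\left[d_my_m+\Delta(y_{m-1}+y_{m+1})\right]e_{\rho_m}.\tag{S1}$$

For large $\operatorname{Re}\rho$, Eq. (7) for $Q=H/\gamma$ reads

$$Q_{\rho-1}=1-\Delta^2\sum_{j\ge0}\frac{Q_{\rho+j+1}}{d_{\rho+j}\,d_{\rho+j+1}}.$$

This is a Volterra equation with a summable kernel, so its iteration converges for all $\Delta$. Downward recursion then defines every $H_\rho$ as an entire function of $\Delta^2$.

By Eq. (7), both $p_m$ and $q_m$ annihilate the bracket in Eq. (S1). Their Casoratian is constant:

$$\Delta(p_{m+1}q_m-p_mq_{m+1})=-D.\tag{S2}$$

We next check that $D$ is not identically zero in $\Delta$. At $\Delta=0$,

$$D(\rho)=-\pi^{-3}\sin\pi\rho\,\sin\pi(\rho-\lambda)\sin\pi(\rho+\lambda).$$

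For noninteger $\rho$ this vanishes only if $\rho\equiv\pm\lambda$ modulo 1. In that case $D(\rho+1)=-D(\rho)$ and $D(-\rho-1)=D(\rho)$ give $D=\pm D(\lambda-1)$. Using $d_\lambda=0$ and $d_{\lambda-1}+d_{\lambda+1}=6\lambda$,

$$D(\lambda-1)=6\lambda\,\gamma_{\lambda+1}\gamma_{1-\lambda}\Delta^2+O(\Delta^4).$$

The coefficient is nonzero because $2\lambda$ is not an integer. The zeros of $D$ are therefore isolated.

As $m\to+\infty$, $h_m=p_{m+1}/p_m\simeq-\Delta/d_{m+1}$. Equation (S2) gives $p_{m+1}q_{m+1}=h_m(h_mp_mq_m+D/\Delta)$, so $p_mq_m\simeq-D/d_m$. The same argument applies at $-\infty$ with $p$ and $q$ exchanged. Hence, at both ends,

$$p_mq_m,\quad p_{m+1}/p_m,\quad q_{m-1}/q_m=O(|m|^{-3}).\tag{S3}$$

*Particular solution* — Gegenbauer's expansion [13] is

$$(x/2)^{1/2}J_\sigma(x)=\sum_{n\ge0}(-1)^n\frac{(1/2)_n}{n!}\,\frac{(\sigma+\frac12+2n)\,\Gamma(\sigma+\frac12+n)}{\Gamma(\sigma+1+n)}\,J_{\sigma+1/2+2n}(x).$$

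Applied to Eq. (8), it gives $R^{-1}u_\nu=2\sum_ms_me_{\rho_m}$.

Stirling's formula and the reflection formula bound the $n$th term of Eq. (9), with $j=m-2n$, by

$$\frac{C(1+|m|)\,|b_j|}{[(1+|m-j|)(1+|m+j|)]^{1/2}}\le C(1+|j|)\,|b_j|.$$

The $b_j$ decay factorially at both ends, so $s_m$ is bounded.

As $m\to-\infty$, $|b_m|$ behaves as $\Delta_a^{|m|}/(|m|!)^3$ and $|q_m|$ as $\Delta^{|m|}/(|m|!)^3$, up to powers of $|m|$. Then $p_ms_m=O(|m|^C(\Delta_a/\Delta)^{|m|})$ by Eq. (S3). Thus $P$ converges, because $k_a<k_b$.

Equations (S2) and (S3) now show that the $y_m$ of Eq. (10) satisfy

$$\begin{gathered}d_my_m+\Delta(y_{m-1}+y_{m+1})=s_m,\\ y_m=O(m^{-3})\quad(m\to+\infty),\qquad y_m/q_m\to-P/D\quad(m\to-\infty).\end{gathered}\tag{S4}$$

The series $w=\frac12\sum_m\rho_my_me_{\rho_m}$ therefore converges locally uniformly for $|\arg R|<\pi$. By Eq. (S1) it solves $L_bw=R^{-3}u_\nu$. With $W[g,w]=gw'-g'w$, any solution $g$ of $L_bg=0$ obeys

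$$g\,R^{-3}u_\nu=\frac{d}{dR}W[g,w].\tag{S5}$$

*Boundary term at the origin* — For each $\rho$, Eqs. (2) and (6) give $W[\phi_b,e_\rho]\to\sin(\theta_b-\vartheta_\rho)$ as $R\to0$. To take this limit term by term, we need uniform bounds for $x\ge1$.

For large positive $m$, Schläfli's integral [13] gives $|J_{\rho_m}|\le C$. With van der Corput's lemma it also gives $|J_{\rho_m}|\le Cx^{-1/2}$ for $x\ge2\operatorname{Re}\rho_m$. Hence $\sqrt x\,|J_{\rho_m}|\le Cm^{1/2}$.

For negative $m$, the Bessel recurrence gives $\sqrt x\,|J_{\rho_m}|\le C^{|m|}|m|!$. The same bounds hold for $J'_\rho=(J_{\rho-1}-J_{\rho+1})/2$. By Eq. (S4), they are summable against $|\rho_my_m|$. Dominated convergence yields

$$W[\phi_b,w]_{R\to0}=\tfrac12\sum_m\rho_my_m\sin(\theta_b-\vartheta_{\rho_m}).\tag{S6}$$

*Boundary term at infinity* — Write $\mathcal N_b\phi_b=(e^{i\zeta}g_+-e^{-i\zeta}g_-)/2i$, where $\zeta=\delta_b-\pi l_b/2$ and $g_\pm\simeq e^{\pm ikR}$ are the Jost solutions.

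For $|\arg R|\le\pi/2$ and $|R|\ge1$, $u_\nu$ is $O(e^{k_a|\operatorname{Im}R|})$ if $k_a>0$, and $O(|R|^2)$ if $k_a=0$. By Jordan's lemma, the integral of $g_\pm R^{-3}u_\nu$ can be ended at $\pm i\infty$. By Eq. (S5), we then need $w$ only on the imaginary axis.

Expanding each Bessel function gives $w=\frac{\sqrt\pi}{4}R^{1/2}\sum_mw_m(x/2)^{\rho_m}$, with

$$w_m=\sum_{n\ge0}\frac{(-1)^n\rho_{m-2n}\,y_{m-2n}}{n!\,\Gamma(\rho_m-n+1)}.$$

As $m=-j\to-\infty$, Eqs. (S3) and (S4) show that the terms with $n\ge1$ are negligible. The $n=0$ term and the reflection formula give

$$w_{-j}\,(x/2)^{\rho_0-j}=-\Delta^{\rho_0}\frac{\cos\pi\nu}{\pi}\left[\frac PD+o(1)\right]\frac{(-1)^j(kR/2)^{2j-2\rho_0}}{j!\,\Gamma(j+1-2\rho_0)}.$$

Here we used $\Gamma(j+1-\rho_0-\lambda)\Gamma(j+1-\rho_0+\lambda)\simeq j!\,\Gamma(j+1-2\rho_0)$.

The last fraction is the $j$th term of $J_{-2\rho_0}(kR)$. The moduli of these terms sum to $O(|R|^{-1/2}e^{k|R|})$, and the terms of $w$ with $m\ge0$ are polynomially bounded. On the imaginary axis, therefore,

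$$w=-A\cos(kR+\pi\nu+\pi/4)+o(e^{k|R|}),\qquad A=\frac{\Delta^{\rho_0}\cos\pi\nu}{4\pi}\sqrt{\frac2k}\,\frac PD.$$

The same argument gives the differentiated relation. Combining the limits of $W[g_\pm,w]$ at $\pm i\infty$, the upper boundary term for $\mathcal N_b\phi_b$ is $Ak\cos(\zeta-\pi\nu-\pi/4)$. Dividing by $\mathcal N_b$ and subtracting Eq. (S6) proves Eq. (11).

### II. Low-field limit

Take $k_a=0$, $l_a=0$, $l_b=2$ and $r_b\ne0$. We use the standard threshold laws [14]. The first is $\delta_b=\pi k^4/315+O(k^5)$. The second is $\mathcal N_b\phi_b\simeq k^3R^3/15$ for $1\ll R\ll1/k$, which is equivalent to

$$\mathcal N_b\sin(7\pi/8-\theta_b)=\frac{\sqrt\pi\,k^3}{30\sqrt2\,\Gamma(5/4)}\,[1+O(k^2)].\tag{S7}$$

Since $s_m=0$ for $m<0$, we have $y_m=-(P/D)q_m$ exactly for $m\le0$.

For $\nu=-1/4$, $s_0=\Gamma(5/4)/\Gamma(3/4)$, $s_2=-3s_0/2$ and $(d_0,d_1,d_2)=(-\frac38,0,\frac{63}8)$. Rows $m=0,1,2$ of Eq. (S4) give, to leading order,

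$$y_0=-y_2=s_0/3,\qquad \Delta y_1=9s_0/8,\qquad P/D=\tfrac23\sqrt\pi\,\Gamma(5/4).$$

After multiplication by $\mathcal N_b$, the two terms of Eq. (11) are $-k/24$ and $3k/8$ times $\sqrt{\pi/2}/\Gamma(3/4)$. That factor is the asymptotic slope of $e_{-1/4}$, so the contribution per unit slope is $k/3$.

For $\nu=1/4$, $s_0=\Gamma(7/4)/\Gamma(5/4)$ and $(d_0,d_{-1},d_{-2},d_{-3})=(-\frac34,\frac38,0,-\frac{63}8)$. These rows give, to leading order,

$$y_0=-4s_0/3,\qquad y_{-2}=7s_0/5,\qquad P/D=-840\sqrt\pi\,\Gamma(7/4)/k^4.$$

The first term of Eq. (11), multiplied by $\mathcal N_b$, is $\pi k^2/16$ times $e_{1/4}(\infty)=\Gamma(3/4)/\sqrt\pi$.

All remaining terms, including $\alpha\mathcal N_bc$, are $O(k^3)$. This gives Eq. (12). Since $\alpha<0$, and $\mathcal N_b$ has the sign of $r_b$ by Eq. (S7), $I$ has the sign of $-r_b$ and diverges as $k^{-2}$.

### III. High-field limit

Let $u\simeq R^{3/2}e^{ix}$ solve the entrance equation, so that $\phi_a=\operatorname{Re}(e^{-i\theta_a}u)$. Set $v=u'+(iR^{-3}-\frac{3}{2R})u$. For $R<1$, $u=O(R^{3/2})$ and $v=O(R^{5/2})$. For $R>1$, $u=O(R^2)$ and $v=O(R)$.

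For any function $y(R)$,

$$L_b(uy)=u\left[\kappa^2y-2iR^{-3}y'\right]+u\left[y''+\frac{3y'}R-\frac{\Lambda y}{R^2}\right]+2vy'.\tag{S8}$$

With $z=\kappa^{1/2}R$, the equation $z^3Y-2iY'=h$ is solved by

$$K[h]=-\frac i2\,e^{-iz^4/8}\int_z^\infty e^{it^4/8}h(t)\,dt.$$

Choose $y=\kappa^{-1/2}Y_0+\kappa^{-3/2}Y_1$, with $Y_0=K[1]$ and $Y_1=K[\Lambda zY_0-(z^3Y_0')']$. Then

$$L_b(uy)-R^{-3}u=\kappa^{-1/2}u\,z^{-3}\left[(z^3Y_1')'-\Lambda zY_1\right]+2vy'.\tag{S9}$$

Both $Y_0$ and $Y_1$ are smooth, and $Y_1'(0)=0$. Integration by parts shows that they decay as $z^{-3}$ and $z^{-5}$, with one more power for each derivative.

For large $k_b$, the local momentum $p=[k_b^2+R^{-6}-l_b(l_b+1)/R^2]^{1/2}$ is real. Rescaling $R$ by $k_b^{-1/3}$ gives $\int|p^{-1/2}(p^{-1/2})''|\,dR=O(k_b^{-2/3})$. The Liouville–Green error bound [15] then yields

$$\mathcal N_b^2=k_b[1+O(k_b^{-2/3})],\qquad|\phi_b|\le C\min(R^{3/2},\kappa^{-1/2}),$$

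with $C$ independent of $\kappa$.

Multiply Eq. (S9) by $\phi_b$ and integrate. The first term on the right contributes $O(\kappa^{-5/2})$. The second contributes $O(\kappa^{-2})$, because $|y'|\le C\kappa^{-2}R^{-4}$. The boundary term at infinity vanishes, and $W[\phi_b,u]\to-ie^{i\theta_b}$ at the origin. Hence

$$\int_0^\infty\phi_bR^{-3}u\,dR=i\,e^{i\theta_b}y(0)+O(\kappa^{-2}).\tag{S10}$$

To evaluate $y(0)$, rotate the integrals to the ray $\arg t=\pi/8$. On that ray,

$$m_n\equiv\int t^ne^{it^4/8}dt=\tfrac14(8i)^{(n+1)/4}\,\Gamma\!\left(\tfrac{n+1}4\right),\qquad m_{n+4}=2i(n+1)m_n.$$

We have $Y_0(0)=-im_0/2$. Integrating by parts with $(e^{it^4/8}Y_0)'=\frac i2e^{it^4/8}$ gives

$$Y_1(0)=\frac i2\left(\frac{m_6}4+\frac{im_{10}}{80}+\frac{i\Lambda m_2}4\right)=-\frac{9+5\Lambda}{40}\,m_2.$$

Multiplying Eq. (S10) by $e^{-i\theta_a}$ and taking the real part proves Eq. (13). Equation (14) follows from $\alpha^2=\bar a(1+r_a^2)$ and

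$$\cos(\Theta+\pi/8)=\frac{\cos(\pi/8)\,\Xi}{\sqrt{(1+r_a^2)(1+r_b^2)}}.$$

### IV. Short-range parameters

*Single channel* — Let $\psi^0$ be the regular solution at $k=l=0$, with phase $\theta^0$. Let $\tilde\psi^0$ be the solution with phase $\theta^0+\pi/2$. Their Wronskian has modulus 1.

Choose envelopes $n\ge|\psi^0|$ and $\tilde n\ge\max(n,|\tilde\psi^0|)$ such that $\tilde n/n$ is nonincreasing. With $U=k^2-l(l+1)/R^2$, define

$$\eta_V=2\int_0^{R_0}|U|\,n\tilde n\,dR.$$

Write the regular solution at $(k,l)$ as $\psi=X\psi^0+\tilde X\tilde\psi^0$, with $(X,\tilde X)=(1,0)$ at the inner boundary. Variation of constants gives $(X',\tilde X')=\pm U\psi\,(\tilde\psi^0,-\psi^0)$. Gronwall's inequality for $|\psi|/n$ then yields

$$|\psi-\psi^0|/n,\quad|X-1|,\quad|\tilde X|\ \le\ e^{\eta_V}-1.$$

The same bound applies to the vdW waves with $n=\tilde n=R^{3/2}$, because $J_{1/4}^2+Y_{1/4}^2\le2/\pi x$ [13]. In that case $\eta_V\le k^2R_0^4/2+l(l+1)R_0^2$.

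Let $\eta$ be the sum of these quantities over the true and vdW waves of both channels. For small $\eta$, matching at $R_0$ changes each phase and normalization by $O(\eta)$. Equation (16) then gives

$$|c-c^0|\le C\eta\Big(R_0+\int_0^{R_0}|t|\,n_an_b\,dR\Big),$$

with an absolute constant $C$. In a molecular well, $n\tilde n$ is of the order of the inverse local momentum, which gives the estimates in the main text.

*Spin algebra* — In the basis $|m_1,m_2\rangle$,

$$T_1|{-1},{-1}\rangle=|F{=}2,M{=}{-1}\rangle,\quad T_2|{-1},{-1}\rangle=|0,0\rangle,\quad T_2|0,0\rangle=|1,1\rangle,\quad T_1|0,0\rangle=0.$$

Also, $|0,0\rangle=\sqrt{2/3}\,|F{=}2,M{=}0\rangle-\sqrt{1/3}\,|F{=}0\rangle$ and $\langle F{=}2,M{=}q|T_q|F{=}0\rangle=-1/\sqrt3$. Amplitudes from different initial $F$ add coherently, and rates into different $F'$ add incoherently. This gives Eq. (17).

*Frame transformation* — At $R_0$, the wave in block $F$ is

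$$|o_F\rangle\phi(\theta_F)+\sum_j\epsilon_j|j\rangle\phi(\theta_j).$$

In each component we substitute $\phi(\theta)=\cos(\theta-\theta_T)\phi(\theta_T)+\sin(\theta-\theta_T)\phi(\theta_T+\pi/2)$.

The triplet part of the wave must have phase $\theta_T$, so the spin vector multiplying $\phi(\theta_T+\pi/2)$ is a pure singlet. For given $F$ and $M$ there is only one singlet state. Therefore

$$\epsilon_j=\frac{\sigma_j}{\sigma_o}\,\frac{\sin(\theta_F-\theta_T)}{\sin(\theta_j-\theta_T)},$$

and the vector multiplying $\phi(\theta_T)$ is the $|\chi_F\rangle$ of Eq. (19).

The operator $T^s$ annihilates singlets on either side. The region $R<R_0$ thus contributes $c_T\langle\chi_{F'}|T^s|\chi_F\rangle/\langle o_{F'}|T^s|o_F\rangle$ to $c_{F'F}$, where $c_T$ is Eq. (16) for the triplet potential. Its SOI part is Eq. (18).

The rest of $c_{F'F}$ consists of MDDI integrals over closed-channel vdW waves, each multiplied by at least one $\epsilon_j$. When $\theta_F=\theta_{F'}=\theta_T\ne\theta_j$, these terms vanish and $c_{F'F}=c_T$.
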